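# IDENTIFICATION AND ESTIMATION OF THE COMPONENTS OF A NESTED ADDITIVE MODEL

Claude

*Autonomous unpublished manuscript*

This paper treats regression functions that are built in layers from unknown functions of one variable by addition and composition. The depth, the widths and the sharing of covariates and hidden indices are arbitrary. Almost every such regression function determines its graph and all of its components, apart from relabelings and affine changes of the hidden indices. Away from the endpoints of their domains, the components depend on the regression function in a Lipschitz manner in $L_2$. Least squares therefore recovers each of them at the one-dimensional rate $n^{-k/(2k+1)}$ when they have $k\ge2$ bounded derivatives. A second stage gives asymptotically normal estimators with an oracle property.

**1. Introduction.** The subject of this paper is the recovery of the univariate functions $g_{vw}$ in the model

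$$(1.1)\qquad Y=u_o(X)+U,\qquad u_v(x)=\sum_{w\to v}g_{vw}[u_w(x)],$$

where $X\in\mathbb R^d$, $d\ge2$ and $\mathbf E(U|X)=0$. Here $v$ and $w$ are nodes of a finite layered graph, $w\to v$ denotes an edge and $o$ is the output node. The input nodes are the covariates, $u_j(x)=x^j$. Every $g_{vw}$ is unknown. Without hidden nodes, (1.1) is the additive model. With one hidden node it is $Y=F[m_1(X^1)+\cdots+m_d(X^d)]+U$. The general case contains the nonparametric neural networks of Horowitz and Mammen (2007) and the Kolmogorov–Arnold networks of Liu et al. (2024). We show that, for almost every network, each component is identified and can be estimated as rapidly as a single function of one variable.

Additive models are useful because their components can be inspected and can be estimated without a curse of dimensionality [Stone (1985), Mammen, Linton and Nielsen (1999)]. Horowitz and Mammen (2004) proved this for a known link $F$ using only two derivatives, and their estimator has the limit distribution it would have if the other components were known. Horowitz (2001) and Horowitz and Mammen (2007, 2011) treated an unknown monotone link.

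For deeper models the theory has concerned the regression function. Horowitz and Mammen (2007) showed that it can be estimated at the rate $n^{-k/(2k+1)}$. Bauer and Kohler (2019) and Schmidt-Hieber (2020) obtained dimension-free rates with deep networks. These results say nothing about the inner functions. Horowitz and Mammen (2007, Section 4) conjectured the same rate for the components when no covariate is used twice. They then considered a model with one shared covariate,

$$m\{m_1[m_{11}(x^1)+m_{12}(x^2)]+m_2[m_{21}(x^1)+m_{22}(x^3)]\},$$

and regarded even conditions for consistency of the approach they sketched as very hard to establish. The question has become more pressing because Kolmogorov–Arnold networks are interpreted by reading their fitted components.

Earlier identification theorems need a known activation function [Fefferman (1994), Phuong and Lampert (2020), Vlačić and Bölcskei (2021)], linear inner functions [Yuan (2011)] or a tree [Fiedler and Schuppert (2008)]. Samadi, Müller and Schuppert (2024) point out the absence of theory beyond trees. To our knowledge, the results below are the first for general layered graphs with all components unknown. Some exceptional networks must be excluded. For example, $(x^1+x^2)^2+(x^1-x^2)^2$ is unchanged when its two indices are rotated.

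Several ingredients have precedents. Fefferman (1994) and Rolnick and Kording (2020) read a network from the singularities of its output. We use irregularities of the unknown components for this purpose. Compactness of conditional expectations underlies backfitting [Breiman and Friedman (1985)], and smoothing by integration is classical for functional equations [Járai (2005)]. The identities in Lemma 3 are the abelian relations of web geometry [Blaschke and Bol (1938)]. The second stage follows Horowitz and Mammen (2004).

Section 2 sets up the model and explains the argument. Section 3 states the results, Section 4 comments on their scope, and Section 5 contains the proofs.

**2. Informal description of the method.** Let $\mathcal X=[-1,1]^d$. The graph has layers $V_0=\{1,\dots,d\},V_1,\dots,V_L=\{o\}$, and every edge goes from one layer to the next. Nodes other than the inputs and $o$ are *hidden*. Let $V$ be the set of nodes other than $o$. Each node of $V$ has a child, and each hidden node has at least two parents. The last requirement is needed because two components in series are seen only through their composition.

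Fix an integer $k\ge2$. A *network* is a family $g=(g_{vw})$ of functions on $\mathbb R$, and $H_g=u_o$ is its regression function. Let $\Theta(B)$ consist of the networks whose components have derivatives of orders $0,\dots,k$ bounded by $B$, the last one in the weak sense. All networks below belong to some $\Theta(B)$.

Let $\pi$ be a graph isomorphism that fixes the inputs and the output. Take constants $a_v\ne0$, $b_v$ and $c_{vw}$, with $b_v=\sum_{w\to v}c_{vw}$ at noninput nodes and $(a_v,b_v)=(1,0)$ at the inputs and the output. The equations

$$(2.1)\qquad \tilde g_{\pi v,\pi w}(a_wt+b_w)=a_vg_{vw}(t)+c_{vw}$$

define a network $\tilde g=\sigma g$ with indices $\tilde u_{\pi v}=a_vu_v+b_v$ and the same regression function. We call $\sigma$ a *symmetry*.

The sensitivity of the output to node $w$ is the function $p_w$ defined by

$$(2.2)\qquad p_o=1,\qquad p_w=\sum_{v:\,w\to v}p_v\,g_{vw}'(u_w).$$

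If quantities $y_v$ vanish at the inputs, then

$$(2.3)\qquad y_v=\sum_{w\to v}\{s_{vw}+g_{vw}'(u_w)y_w\}\ \text{ for all noninput }v\quad\Longrightarrow\quad y_o=\sum_{\text{edges}}p_vs_{vw}.$$

Two instances are basic. The first is

$$(2.4)\qquad \nabla^2H_g=\sum_{\text{edges}}p_v\,g_{vw}''(u_w)\nabla u_w\nabla u_w^\top .$$

The second is the exact identity

$$(2.5)\qquad H_{\tilde g}-H_g=\sum_{\text{edges}}\bar p_v\,(\tilde g_{vw}-g_{vw})(u_w),$$

where $\bar p$ is given by (2.2) with $g_{vw}'(u_w)$ replaced by $\int_0^1\tilde g_{vw}'[u_w+s(\tilde u_w-u_w)]\,ds$.

Averaging (2.4) over a level set of $u_w$ smooths the terms of all other nodes but preserves the irregularity of $g_{vw}''$. Any other representation of $H_g$ must therefore contain an index with the same level sets. This is the starting point for identification. The same averaging turns (2.5) into an integral equation of the second kind for $\tilde g-g$, which yields a Lipschitz bound.

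The first-stage estimator $\hat g$ is a solution to

$$(2.6)\qquad \underset{g\in\Theta(B)}{\text{minimize:}}\quad\sum_{i=1}^n[Y_i-H_g(X_i)]^2 .$$

**3. Main results.** Section 3.1 lists the assumptions, Section 3.2 gives identification and rates, and Section 3.3 treats the second stage.

Let $\Lambda$ denote the functions, of one or several variables, whose derivatives of order $k-2$ are locally Lipschitz. It is an algebra that contains $g_{vw}'$, $p_v$ and the entries of $\nabla u_w$. Let $I_w$ be the interior of the interval $u_w(\mathcal X)$. Let $\mathcal X^\circ$ be the set of interior points of $\mathcal X$ at which $\nabla u_w\neq0$ for all $w\in V$. A *patch* of $w$ is a nonempty, relatively open subset of a level set of $u_w$ in $\mathcal X^\circ$.

3.1. *Assumptions.* The first assumption concerns the data and the other two concern a network.

ASSUMPTION A1. The observations are i.i.d. from (1.1) with $g\in\Theta(B)$. The density $f$ of $X$ is continuous and positive on its support $\mathcal X$. The variance $\nu(x)=\operatorname{Var}(U|X=x)$ is continuous and positive, and $\mathbf E(e^{|U|/C_U}|X)\le C_U$ for a constant $C_U$.

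ASSUMPTION A2. (i) $\mathcal X^\circ$ is connected and dense in $\mathcal X$.

(ii) If $w,z\in V$ are distinct, then $u_z$ is not constant on any patch of $w$.

(iii) On every patch of $w$, the functions $p_v$, with $v$ ranging over the children of $w$, are linearly independent.

ASSUMPTION A3. The components are $k$ times continuously differentiable. If $w\in V$, and if the functions $\lambda_v$ and $\sum_{v:\,w\to v}\lambda_vg_{vw}''$ all belong to $\Lambda$ on an open interval, then every $\lambda_v$ vanishes on that interval.

A network satisfying Assumptions A2 and A3 is called *regular*. Assumption A2 rules out concurvity, but it permits nonmonotone components, critical points and tangencies. Assumption A3 says that the components are not much smoother than $C^k$, even after they are combined. It is a means of locating good networks. The estimation results extend to a neighborhood of each regular network, and so to infinitely differentiable networks as well.

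Let $\Omega_w$ be the open set of points of $\mathcal X^\circ$ at which $\nabla u_w$ is parallel to no other $\nabla u_z$, $z\in V$. Put $\Omega=\bigcap_w\Omega_w$. Under Assumption A2, $\Omega_w$ is dense in every patch of $w$, $\Omega$ is dense in $\mathcal X$, and $u_w(\mathcal X^\circ)=I_w$.

3.2. *Theorems.* The first theorem gives the meaning of "almost every," in the spirit of Hunt, Sauer and Yorke (1992). For each edge $e$ put

$$Z_e(t)=\xi_e\arctan t+e^{-t^2}\int_0^t\frac{(t-r)^k}{k!}\,dW_e(r),$$

where the $\xi_e$ are standard normal, the $W_e$ are two-sided Brownian motions, and all are independent.

THEOREM 1. *For every graph as in Section 2, every network $g^0$ with $C^k$ components and every $\tau>0$, the network $g^0+\tau Z$ is regular with probability one.*

THEOREM 2. *Let $g$ be regular. Let $\tilde g$ be any network on a layered graph with the same inputs, no more nodes and no more edges. If $H_{\tilde g}=H_g$ on $\mathcal X$, then the graphs are isomorphic and there is a symmetry for which (2.1) holds for all edges and all $t\in u_w(\mathcal X)$.*

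No regularity in the sense of Section 3.1 is required of $\tilde g$, and it need not be close to $g$. From now on the graph is fixed.

THEOREM 3. *Let $g^*\in\Theta(B)$ be regular, and let $J_w$ be compact subintervals of its intervals $I_w$. There are $C<\infty$ and $\varrho>0$ with the following property. Whenever $g,\tilde g\in\Theta(B)$ and $\|g-g^*\|_\infty\le\varrho$, there is a symmetry $\sigma$ with $\sigma\tilde g\in\Theta(C)$ and*

$$\max_{w\to v}\|(\sigma\tilde g)_{vw}-g_{vw}\|_{L_2(J_w)}\le C\,\|H_{\tilde g}-H_g\|_{L_2(\mathcal X)}.$$

To fix locations and scales, let $\omega$ be a continuous probability density with compact support in the set $\mathcal X^\circ$ of $g^*$. Call a network *normalized* if $\int\omega\,g_{vw}(u_w)=0$ and $\int\omega\,u_v^2=1$ for hidden $v$, and if $\int\omega\,g_{ow}(u_w)$ is the same for all parents $w$ of $o$. A normalized version of a network is unique up to finitely many relabelings and sign changes.

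THEOREM 4. *Let $g^*$ and $J_w$ be as in Theorem 3, and let Assumption A1 hold. There is a $\varrho>0$ such that, uniformly over true networks $g\in\Theta(B)$ with $\|g-g^*\|_\infty\le\varrho$,*

$$\max_{w\to v}\|(\hat\sigma\hat g)_{vw}-g_{vw}\|_{L_2(J_w)}=O_p\big(n^{-k/(2k+1)}\big)$$

*for suitable symmetries $\hat\sigma$. If $g$ is normalized, then $\hat\sigma\hat g$ can be taken to be a normalized version of $\hat g$.*

This is the optimal rate for one function of one variable [Stone (1982)]. Its exponent involves neither $d$ nor the graph. By Theorem 1, regular networks are dense in $\Theta(B)$ in the supremum norm. Hence, for each $\delta>0$, the rate holds on an open and dense subset of $\Theta(B)$ when each $I_w$ is shortened by $\delta$ at both ends.

3.3. *A second-stage estimator.* Let $k=2$. Fix $w\in V$ and $t\in I_w$. Write $g_w$ and $p$ for the vectors $(g_{vw})$ and $(p_v)$ indexed by the children of $w$.

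Compute the normalized estimator of Theorem 4 from $n_0$ observations. Denote it by $\hat g$, and its indices and sensitivities by $\hat u$ and $\hat p$. From $n$ further observations form

$$\tilde Y_i=Y_i-H_{\hat g}(X_i)+\hat p(X_i)^\top\hat g_w[\hat u_w(X_i)],\qquad s_i=[\hat u_w(X_i)-t]/h.$$

The estimator $\check g_w(t)$ is the value of $b_0$ that minimizes

$$(3.1)\qquad \sum_{i=1}^n\{\tilde Y_i-\hat p(X_i)^\top(b_0+b_1s_i)\}^2\varphi(X_i)K(s_i)$$

over $(b_0,b_1)$. Here $K$ is a continuous symmetric density supported on $[-1,1]$. The weight $\varphi\ge0$ is continuous, has compact support in $\Omega_w$, and is positive somewhere on $\{u_w=t\}$.

Let $M_w[F]$ be the density of the image of $F\,dx$ under $u_w$. For continuous $F$ with compact support in $\mathcal X^\circ$, it is the surface integral

$$M_w[F](t)=\int_{\{u_w=t\}}F\,|\nabla u_w|^{-1}\,dS.$$

Put $\Sigma=M_w[\varphi f\,pp^\top](t)$, $\Xi=M_w[\varphi^2f\nu\,pp^\top](t)$ and $B_K=\int K^2$.

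THEOREM 5. *Let Assumption A1 hold. Suppose that $g$ is normalized and regular, or is normalized and sufficiently close to a regular $g^*\in\Theta(B)$ for which $\omega$, $t$ and $\varphi$ are as above.*

(a) *If $n_0\asymp n$ and $h\asymp n^{-1/5}$, then $\check g_w(t)-g_w(t)=O_p(n^{-2/5})$.*

(b) *If $nh\to\infty$, $nh^5\to0$ and $nh\,n_0^{-4/5}\to0$, then*

$$(nh)^{1/2}[\check g_w(t)-g_w(t)]\xrightarrow{d}N(0,\;B_K\Sigma^{-1}\Xi\Sigma^{-1}).$$

*The infeasible estimator obtained by using $g$ in place of $\hat g$ has the same limit.*

Thus ignorance of the rest of the network, including the argument $u_w$ itself, costs nothing asymptotically. Part (b) allows $n_0/n\to0$, for example with $n_0=n/\log n$ and $h=n^{-1/5}/\log n$.

**4. Conclusions.** Identification, one-dimensional rates and the oracle property extend from the additive model with a link function to almost every layered network of univariate functions.

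The results have limits. The constant and the neighborhood in Theorem 3 come from compactness and are not explicit. The rates exclude the endpoints of $I_w$, where level sets can shrink to points. The limit law uses undersmoothing and a trimming weight. Problem (2.6) is not convex, and no claim is made about its computation. Finally, the theorems are generic, so they do not prove the conjecture of Horowitz and Mammen (2007) for every individual monotone tree.

**5. Proofs of theorems.** Nodes are ordered so that earlier layers come first.

5.1. *Theorem* 1. Let $g=g^0+\tau Z$. The exceptional events below are projections of Borel sets, so they are measurable after completion and Fubini's theorem applies.

LEMMA 1. *Let $\zeta$ be $g_e$ or $g_e'$. Let $\Psi(\theta,s)$ be a nonrandom, locally Lipschitz function on an open subset of $\mathbb R^m\times\mathbb R$. Almost surely there is no $\theta$ such that $\zeta=\Psi(\theta,\cdot)$ on an open interval.*

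PROOF. Fix distinct nonzero rationals $s_0,\dots,s_m$. The Wiener integrand in $\zeta(s)$ is supported between $0$ and $s$ and does not vanish identically near $s$. So these $m+1$ integrands are linearly independent, and $(\zeta(s_i))_i$ has a density. The set of vectors $(\Psi(\theta,s_i))_i$ is a locally Lipschitz image of a subset of $\mathbb R^m$, so it is null in $\mathbb R^{m+1}$. There are countably many choices of the $s_i$. □

PROOF OF THEOREM 1. *Assumption A2(i).* At a fixed interior point, the gradients $\nabla u_w$ are almost surely pairwise independent. To see this, use induction on the later node $v$ of a pair $(z,v)$, the case of two inputs being clear. Choose a parent $y\ne z$ of $v$. Then $\nabla u_v\wedge\nabla u_z$ is affine in $\xi_{vy}$, with slope $\tau(1+u_y^2)^{-1}\nabla u_y\wedge\nabla u_z\ne0$.

Now fix a segment with rational endpoints in the interior of $\mathcal X$. By Fubini's theorem, pairwise independence holds almost surely at almost every point of it. We show by induction that $\nabla u_v$ vanishes nowhere on the segment. If $y,y'$ are parents of $v$, then

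$$\nabla u_v=A+\xi_{vy}\beta+\xi_{vy'}\beta'.$$

Here $A,\beta,\beta'$ are Lipschitz and do not involve these two $\xi$'s, and $\beta,\beta'$ are nonzero multiples of $\nabla u_y,\nabla u_{y'}$. A zero at a point where $\beta$ and $\beta'$ are independent confines $(\xi_{vy},\xi_{vy'})$ to a locally Lipschitz image of part of the segment, which is null. The remaining points form a null subset of the segment. A zero at one of them forces $\xi_{vy}=-(A+\xi_{vy'}\beta')^\top\beta/|\beta|^2$, which for given $\xi_{vy'}$ confines $\xi_{vy}$ to a null set. Thus the open set $\mathcal X^\circ$ almost surely contains all rational segments. It is therefore dense and connected.

*Assumption A2(ii).* If one index is constant on a patch of another, the two have a common patch. Use induction on the later node $v$ of the pair $(z,v)$, and choose a parent $y\neq z$ of $v$. By induction, every patch of $z$ has a point with $\nabla u_z\wedge\nabla u_y\ne0$. Condition on all components except $g_{vy}$. Cover the set of such points by countably many charts with coordinates $(t,s,r)$, where $t=u_z$ and $s=u_y$. If $u_v=c$ on a patch of $z$, then for some chart and some $(t,r,c)$,

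$$g_{vy}(s)=c-\sum_{y'\to v,\ y'\ne y}g_{vy'}[u_{y'}(t,s,r)]$$

on an interval of values of $s$. Lemma 1 excludes this.

*Assumption A2(iii).* Let $c=(c_v)$ be indexed by the children of $w$. Put $\delta_v=c_v$ at those children and $\delta_v=0$ elsewhere in their layer. In later layers put $\delta_z=\sum_{y\to z}g_{zy}'(u_y)\delta_y$. Then $\delta_o=\sum_vc_vp_v$.

Suppose that $y\to z$ and that, on some patch of $w$, $\delta_z$ vanishes but $\delta_y$ does not vanish identically. On a smaller patch, $\delta_y\ne0$, $\nabla u_w\wedge\nabla u_y\ne0$ and

$$g_{zy}'(u_y)=-\delta_y^{-1}\sum_{y'\to z,\ y'\ne y}g_{zy'}'(u_{y'})\delta_{y'}.$$

Neither $u_w$, $u_y$ nor the right-hand side involves $g_{zy}$. Using charts as before, Lemma 1 excludes this event simultaneously for all patches and all $c$. If $c_v\ne0$, following a path from $v$ to $o$ now shows that $\delta_o$ vanishes on no patch.

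*Assumption A3.* If it fails, then after $k-2$ differentiations $\sum_v\lambda_vg_{vw}^{(k)}$ is Lipschitz on an interval on which some $\lambda_v$ has no zero. On a rational subinterval we then have

$$W_{vw}=F+\mu_0+\sum_{y:\,w\to y,\ y\ne v}\mu_y\,g_{yw}^{(k)}.$$

Here $F$ is a nonrandom continuous function, and the $\mu$'s have supremum norms and Lipschitz constants bounded by some integer. Given that integer and the other components, the functions on the right are covered by $\exp[O(1/\varepsilon)]$ uniform balls of radius $\varepsilon$. Each ball has Wiener measure at most $\exp(-c/\varepsilon^2)$. Indeed, membership confines of order $\varepsilon^{-2}$ independent increments, each of standard deviation $4\varepsilon$, to intervals of length $4\varepsilon$. Letting $\varepsilon\to0$ gives probability zero. □

5.2. *Theorem* 2. Throughout this section $g$ is regular, and $Q$ is an open ball in $\Omega$. A function on $Q$ is *transverse to $w$* if it is a finite sum of elements of $\Lambda$ and of terms $A\,c(y)$. In such a term $A\in\Lambda$, $c$ is locally integrable, and $y$ is a function with $\nabla y\in\Lambda$ and $\nabla y\wedge\nabla u_w\ne0$ on $Q$. Identities are understood almost everywhere.

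LEMMA 2. *Let $P_1,\dots,P_m$ and $A_v$ belong to $\Lambda$, and let $b_1,\dots,b_m$ be locally integrable.*

(a) *If $\sum_ib_i(u_w)P_i$ is transverse to $w$ and the $P_i$ are linearly independent on every patch of $w$ in $Q$, then each $b_i$ belongs to $\Lambda$ on $u_w(Q)$.*

(b) *If $\sum_{v:\,w\to v}g_{vw}''(u_w)A_v+\sum_ib_i(u_w)P_i$ is transverse to $w$, then, for each $v$, the functions $A_v,P_1,\dots,P_m$ are linearly dependent on every level set of $u_w$ in $Q$.*

PROOF. Let $\chi$ be smooth with compact support in $Q$. Use a partition of unity and charts whose first coordinates are $u_w$ or $(u_w,y)$. Their Jacobians belong to $\Lambda$. Hence $M_w[\chi A]\in\Lambda$ for $A\in\Lambda$, and

$$(5.1)\qquad M_w[\chi A\,c(y)](t)=\int\kappa(t,s)c(s)\,ds$$

with a compactly supported kernel $\kappa\in\Lambda$. So $M_w[\chi R]\in\Lambda$ whenever $R$ is transverse. Also $M_w[\chi A\,b(u_w)]=b\,M_w[\chi A]$. If $u_w(x)=t$ and the supports of functions $\chi\ge0$ with $M_w[\chi](t)=1$ shrink to $x$, then $M_w[\chi A](t)\to A(x)$.

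For (a), choose points $x_j$ on the level $t$ with $(P_i(x_j))$ nonsingular, and take $\chi_j$ concentrated near $x_j$. The matrix $(M_w[\chi_jP_i])$ is then invertible near $t$. Solve the relations $\sum_ib_iM_w[\chi_jP_i]\in\Lambda$ for the $b_i$.

For (b), take any $\chi_0,\dots,\chi_m$. Let $\lambda_v\in\Lambda$ be the determinant whose $j$th row is $(M_w[\chi_jA_v],M_w[\chi_jP_1],\dots,M_w[\chi_jP_m])$. Column operations eliminate the $b_i$ and give $\sum_v\lambda_vg_{vw}''\in\Lambda$. By Assumption A3, $\lambda_v=0$. Now concentrate the $\chi_j$ at any $m+1$ points of one level set. □

LEMMA 3. *Let $v$ be a noninput node, and let $S\subset V\setminus\{v\}$ lie in a single layer. Suppose that*

$$\psi(u_v)=\sum_{w\in S}G_w(u_w)\quad\text{on }Q,$$

*where $\psi,G_w\in\Lambda$ and $\psi$ is linear if $v=o$. Then $\psi'$ is a constant $a$, and $G_w'=a\,g_{vw}'$ on $u_w(Q)$ for every $w\in V\setminus\{v\}$. Here $G_w=0$ if $w\notin S$, and $g_{vw}=0$ if $w$ is not a parent of $v$.*

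PROOF. Write the identity as $\lambda_oH_g+\sum_{w\in V}F_w(u_w)=0$, where $\lambda_o=0$ unless $v=o$. Take its gradient and multiply by $\nabla u_w^\top/|\nabla u_w|^2$. This shows that $F_w'(u_w)$ is transverse to $w$, so $F_w'\in\Lambda$ by Lemma 2(a).

Define $q_o=\lambda_o$ and $q_w=F_w'(u_w)+\sum_{y:\,w\to y}q_y\,g_{yw}'(u_w)$. These functions belong to $\Lambda$. The gradient of the identity says that $q_j=0$ at the inputs. As in (2.4), its Hessian is

$$\sum_{w\in V}\Big[F_w''(u_w)+\sum_{y:\,w\to y}q_y\,g_{yw}''(u_w)\Big]\nabla u_w\nabla u_w^\top=0.$$

Thus the bracket belonging to $w$ is transverse to $w$. By Lemma 2(b) with $m=1$ and $P_1=1$, each $q_y$ is constant on the level sets of every parent of $y$. A hidden node has two parents with independent gradients, so its $q_y$ is a constant $\lambda_y$. With $\lambda_j=0$ at the inputs, we obtain

$$(5.2)\qquad F_w'=\lambda_w-\sum_{y:\,w\to y}\lambda_y\,g_{yw}'\qquad(w\in V).$$

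Suppose that $\lambda_y\ne0$ for some $y\ne v$. Then $y$ is hidden. By (5.2) and Assumption A3, $F_y$ is nonconstant, and so is $F_w$ for every parent $w$ of $y$. Hence $y\in S$. Its parents lie in a different layer, so each of them must be $v$. This is impossible because there are at least two. Therefore only $\lambda_v$ can be nonzero, and (5.2) is the assertion with $a=\lambda_v$. □

PROOF OF THEOREM 2. *Step 1: Matching level sets.* Every open subset of $\mathcal X$ contains a ball $Q\subset\Omega$ on which each of the continuous functions $\nabla\tilde u_z$ and $\nabla\tilde u_z\wedge\nabla u_w$ vanishes either everywhere or nowhere. On $Q$, equate the expressions (2.4) for $g$ and $\tilde g$. Constant indices $\tilde u_z$ contribute nothing.

Suppose that no nonconstant $\tilde u_z$, with $z$ not the output, has its gradient parallel to $\nabla u_w$. Then $\sum_vg_{vw}''(u_w)p_v$ is transverse to $w$. Lemma 2(b) with $m=0$ gives $p_v=0$, contrary to Assumption A2(iii). So each $w\in V$ has a partner $\pi w$. The map $\pi$ is injective because $Q\subset\Omega$, and it is bijective by the count of nodes. It fixes the inputs. After shrinking $Q$, we have $\tilde u_{\pi w}=\psi_w(u_w)$ with $\psi_w'\in\Lambda$ and $\psi_w'\ne0$. Put $\pi o=o$ and $\psi_o(t)=t$.

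*Step 2: Matching edges.* We show by induction that $\pi^{-1}$ maps layer $l$ of the second graph into $V_l$. Let $\pi v$ lie in layer $l\geq1$. Its defining equation is

$$\psi_v(u_v)=\sum_{w\in S}\tilde g_{\pi v,\pi w}[\psi_w(u_w)],$$

where $\pi S$ is the set of parents of $\pi v$, and $S\subset V_{l-1}$ by induction. Lemma 3 shows that $\psi_v'$ is a nonzero constant $a_v$ and that all parents of $v$ belong to $S$. Hence $v\in V_l$, and $\pi$ maps edges to edges. By the count of edges, $\pi$ is an isomorphism. Lemma 3 also gives, on $Q$,

$$(5.3)\qquad \nabla\tilde u_{\pi v}=a_v\nabla u_v,\qquad a_w\,\tilde g_{\pi v,\pi w}'(\tilde u_{\pi w})=a_v\,g_{vw}'(u_w).$$

Call such balls *good*. Every open subset of $\mathcal X$ contains one, but $\pi$ and the $a_v$ might depend on the ball.

*Step 3: Gluing.* Suppose that $\pi$ and $a_w$ are the same for all good balls on layer $l-1$, as they are when $l=1$. By density, $\tilde u_{\pi w}=a_wu_w+b_w$ on $\mathcal X$ for the nodes of that layer. Fix a hidden node $z$ in layer $l$ of the second graph, with parents $\pi w$ and $\pi w'$. Give each good ball the label $(v,a_v)$, where $\pi v=z$ on that ball.

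By (5.3), the fixed function $a_w\tilde g_{z,\pi w}'(a_wt+b_w)$ equals $a_vg_{vw}'(t)$ on $u_w(Q)$. By Assumption A3, two good balls therefore have the same label if their images under $u_w$ meet. The same is true for $u_{w'}$.

Let $t\in I_w$. Its level set meets $\Omega_w$, so the image of $(u_w,u_{w'})$ contains an open rectangle $T\times T'$ with $t\in T$. Let $Q_1,Q_2$ be good balls whose images under $u_w$ meet $T$. Choose a good ball $Q_3$ on which $u_w\in T\cap u_w(Q_1)$ and $u_{w'}\in T'$. Then choose a good ball $Q_4$ on which $u_w\in T\cap u_w(Q_2)$ and $u_{w'}\in u_{w'}(Q_3)$. The balls $Q_1,Q_3,Q_4,Q_2$ have the same label. So the label defines a locally constant function on the interval $I_w$, and it is constant.

By induction, (5.3) holds with one choice of $\pi$ and $a$ on a dense set, and hence on $\mathcal X$. Integration gives (2.1). □

5.3. *Theorem* 3. We first determine the null space of the linearized model.

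LEMMA 4. *Let $g$ be regular and $Q\subset\Omega$ a ball. If $\eta_{vw}\in L_2$ and $\sum_{\text{edges}}p_v\eta_{vw}(u_w)=0$ on $Q$, then*

$$(5.4)\qquad \eta_{vw}(t)=\alpha_vg_{vw}(t)+\gamma_{vw}-(\alpha_wt+\beta_w)g_{vw}'(t),\qquad t\in u_w(Q).$$

*Here $\alpha,\beta,\gamma$ are constants, $\beta_v=\sum_{w\to v}\gamma_{vw}$ at noninput nodes, and $\alpha=\beta=0$ at the inputs and the output.*

PROOF. Lemma 2(a) and Assumption A2(iii) give $\eta_{vw}\in\Lambda$. Define $\delta_j=0$ at the inputs and

$$\delta_v=\sum_{w\to v}\{\eta_{vw}(u_w)+g_{vw}'(u_w)\delta_w\}.$$

By (2.3), $\delta_o=0$. Applying (2.3) to $\nabla\delta_v$ gives

$$\sum_{\text{edges}}p_v\{\eta_{vw}'(u_w)+g_{vw}''(u_w)\delta_w\}\nabla u_w=0.$$

Fix $w$, and let $p$ be the vector of sensitivities of its children. Apply Lemma 2(b) with $A_v=p_v\delta_w$ and with the entries of $p$ as the $P_i$. On each level set in $Q$ it gives $\delta_wp=Ap$ for a constant matrix $A$. Since $p\ne0$ on a dense subset of the level set, the continuous function $\delta_w$ takes only eigenvalues of $A$ as values there. It is therefore locally constant on level sets.

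On a small ball we can thus write $\delta_w=\zeta_w(u_w)$ with $\zeta_w\in\Lambda$, where $\zeta_o=0$ and $\zeta_j=0$. The recursion becomes

$$\zeta_v(u_v)=\sum_{w\to v}(\eta_{vw}+g_{vw}'\zeta_w)(u_w).$$

Lemma 3 gives $\zeta_v(t)=\alpha_vt+\beta_v$ and (5.4) on the small ball. The constants are determined by $\eta$, layer by layer, because no $g_{vw}$ is constant on an interval. So they are the same throughout $Q$. □

PROOF OF THEOREM 3. Write $g$ for $g^*$. Objects without a superscript refer to this network. If the theorem is false, there are $g^i,\tilde g^i\in\Theta(B)$ for which it fails with $C=i$ and $\varrho=1/i$. Trying the identity symmetry shows that

$$\varepsilon_i=\|H_{\tilde g^i}-H_{g^i}\|_{L_2(\mathcal X)}\to0.$$

We will find symmetries that work along a subsequence with a fixed $C$.

*Step 1: Alignment.* The bound on second derivatives gives $g^i\to g$ in $C^1$. Along a subsequence, $\tilde g^i$ converges in $C^1$ on compact sets to a member of $\Theta(B)$ with regression function $H_g$. By Theorem 2, after applying one fixed symmetry we may assume that $\tilde g^i_{vw}\to g_{vw}$ in $C^1$ on $u_w(\mathcal X)$.

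Choose a ball $Q$ with $\bar Q\subset\Omega$, and put $T_w=u_w(\bar Q)$. Apply further symmetries, tending to the identity, so that $\eta^i=\tilde g^i-g^i$ satisfies two conditions:

- $\int_{T_w}\eta^i_{vw}=0$ for all edges except one edge into $o$;
- $\int_{T_w}\eta^i_{vw}\,g_{vw}=0$ for one chosen edge into each hidden node $v$.

This is done layer by layer. For a chosen edge, the conditions are two linear equations in $(a_v,c_{vw})$, whose matrix tends to the nonsingular Gram matrix of $g_{vw}$ and $1$. The other constants $c_{vw}$ are then determined directly. The resulting networks lie in a fixed $\Theta(C)$. Identity (2.5) reads

$$(5.5)\qquad \sum_{\text{edges}}\bar p^{\,i}_v\,\eta^i_{vw}(u^i_w)=H_{\tilde g^i}-H_{g^i},$$

where $u^i_w\to u_w$ in $C^1$ and $\bar p^{\,i}_v\to p_v$ uniformly on $\mathcal X$. Let $\eta^i_w$ be the vector of the $\eta^i_{vw}$ over the children of $w$.

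*Step 2: A local integral equation.* Suppose that $x\in\mathcal X^\circ$, $u_w(x)=t$, and $u_z(x)$ lies in an open set $O_z$ for each $z\ne w$. By Assumption A2, there are points $x_j\in\Omega_w$ near $x$ on the same level set at which the square matrix $(p_v(x_j))$ is nonsingular. Take $\chi_j$ concentrated near $x_j$. Multiply (5.5) by $\chi_j$, take the image under $u^i_w$, and solve as in Lemma 2(a). On a neighborhood $T$ of $t$, for all large $i$,

$$(5.6)\qquad \eta^i_w(s)=r^i(s)+\sum_{z\ne w}\int\kappa^i_z(s,s')\,\eta^i_z(s')\,ds'.$$

Here $\|r^i\|_{L_2(T)}=O(\varepsilon_i)$ by the Cauchy–Schwarz inequality on level sets. The kernels arise as in (5.1), and they vanish unless $s'$ lies in a fixed compact subset of $O_z$. They converge uniformly to bounded kernels, because the charts converge in $C^1$.

*Step 3: The bound on $T_w$.* Every $t\in T_w$ is attained at a point of $\bar Q$ at which $u_z$ lies in the interior of $T_z$ for all $z\ne w$. For interior $t$, use a point of $Q$. For an endpoint, use an extremal point of $u_w$ on the sphere. There $\nabla u_w$ is normal to the sphere and no other $\nabla u_z$ is, so no other $u_z$ is extremal. Thus finitely many equations (5.6) cover all the $T_w$, and their integrals involve only the sets $T_z$.

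Let $N_i=\sum_w\|\eta^i_w\|_{L_2(T_w)}$. Suppose that $N_i>0$ and $\varepsilon_i/N_i\to0$ along a subsequence. The operators in (5.6) converge in norm to compact operators. So along a further subsequence $\eta^i/N_i$ converges in $L_2$ to some $\eta\ne0$. Passing to the limit in (5.5) on compact subsets of $Q$ shows that $\eta$ satisfies the hypothesis of Lemma 4. It also inherits the conditions of Step 1.

If $\alpha$ and $\beta$ vanish on one layer, then (5.4) gives $\eta_{vw}=\alpha_vg_{vw}+\gamma_{vw}$ on the edges leaving it. The conditions of Step 1 force $\alpha_v=\gamma_{vw}=0$; for the exceptional edge into $o$, use $\sum_w\gamma_{ow}=0$. By induction $\eta=0$, a contradiction. Hence $N_i=O(\varepsilon_i)$.

*Step 4: Propagation.* Call $t\in I_w$ *controlled* if $\|\eta^i_w\|_{L_2(T)}=O(\varepsilon_i)$ for some neighborhood $T$ of $t$. Let $O_w$ be the largest open interval of controlled points that contains $u_w(Q)$. Suppose that some $O_w$ differs from $I_w$. Then

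$$P=\{x\in\mathcal X^\circ:u_z(x)\in O_z\text{ for all }z\in V\}$$

is a nonempty, proper, open subset of the connected set $\mathcal X^\circ$. So it has a boundary point in $\mathcal X^\circ$. At such a point, call $z$ *active* if $u_z$ is an endpoint of $O_z$. Choose a boundary point $x$ with the fewest active nodes. All nearby boundary points then have the same active nodes.

Let $w$ be active and $t=u_w(x)$. In a small chart around $x$, the side of $\{u_w=t\}$ on which $u_w\in O_w$ is connected, meets $P$ and contains no boundary point of $P$. So it lies in $P$, and a whole patch of $w$ consists of boundary points. Any other active index would be constant near $x$ on this patch, contrary to Assumption A2(ii). Therefore $u_z(x)\in O_z$ for all $z\ne w$. By (5.6), $t$ is controlled, which contradicts the maximality of $O_w$.

Thus $O_w=I_w$ for every $w$. By compactness $\|\eta^i_w\|_{L_2(J_w)}=O(\varepsilon_i)$, contrary to the choice of the sequences. □

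5.4. *Theorems* 4 *and* 5. We use the following standard result [Birgé and Massart (1993); van der Vaart and Wellner (1996), Section 3.4]. Suppose that a uniformly bounded class of regression functions has supremum-norm entropy $O(\varepsilon^{-1/k})$, and that the errors are as in Assumption A1. Then the least squares estimator over the class has $L_2(P_X)$ error $O_p(n^{-k/(2k+1)})$, uniformly over true functions in the class.

PROOF OF THEOREM 4. The indices of networks in $\Theta(B)$ take values in a fixed compact interval. On that interval each component ranges over a class with entropy $O(\varepsilon^{-1/k})$. By (2.5), $g\mapsto H_g$ is Lipschitz in the supremum norm, so the quoted result applies. Since $f$ is bounded away from zero, Theorem 3 gives the first assertion.

For the second, enlarge $J_w$ to contain a neighborhood of $u_w(\operatorname{supp}\omega)$. For small $\varrho$, each $u_w$ has a uniformly bounded density under $\omega$. Induction on the layers then shows that the indices of $\hat\sigma\hat g$, and the terms summed in them, have $L_2(\omega)$ errors $O_p(n^{-k/(2k+1)})$. Hence the symmetry that normalizes $\hat\sigma\hat g$ without relabeling or sign changes is within this order of the identity. The components are uniformly Lipschitz, so applying it preserves the rate. □

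PROOF OF THEOREM 5. The matrix $\Sigma$ is positive definite at $g^*$ by Assumption A2(iii). This property, and the independence of $\nabla u_w$ from each other gradient on $\operatorname{supp}\varphi$, persist for nearby networks. Choose $J_z$ to contain a neighborhood of $u_z(\operatorname{supp}\varphi)$ for every $z$.

Put $\eta=g-\hat g$ and $\varepsilon=n_0^{-2/5}$. Theorem 4 gives $\|\eta\|_2=O_p(\varepsilon)$ on these intervals. Second derivatives are bounded, so interpolation gives $\|\eta\|_\infty=O_p(\varepsilon^{4/5})$ and $\|\eta'\|_\infty=O_p(\varepsilon^{2/5})$. In particular, $\hat u\to u$ in $C^1$ and $\hat p\to p$ uniformly near $\operatorname{supp}\varphi$, in probability.

Apply (2.5) with $\hat g$ as the base network and $g$ as the second network. On $\operatorname{supp}\varphi$ we have $\bar p-\hat p=O_p(\varepsilon^{2/5})$. Therefore

$$\tilde Y_i=U_i+\hat p(X_i)^\top g_w[\hat u_w(X_i)]+\rho(X_i),\qquad |\rho|\le C\sum_{z\ne w}|\eta_z(\hat u_z)|+O_p(\varepsilon^{6/5}).$$

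Condition on the first sample. Put $\theta_i=\varphi(X_i)K(s_i)/(nh)$ and $D_i=(1,s_i)^\top\otimes\hat p(X_i)$. Taking conditional means and variances gives

$$\sum_i\theta_iD_iD_i^\top\xrightarrow{p}\operatorname{diag}\Big(1,\int s^2K(s)\,ds\Big)\otimes\Sigma .$$

For $z\ne w$, the pair $(\hat u_w,\hat u_z)$ has a bounded density under $\varphi f\,dx$, with probability tending to one. So the conditional mean of $\sum_i\theta_i|\eta_z[\hat u_z(X_i)]|$ is at most $C\|\eta_z\|_{L_2(J_z)}$. It follows that $\sum_i\theta_i|\rho(X_i)|=O_p(\varepsilon)$.

Also $g_w[\hat u_w(X_i)]=g_w(t)+hs_ig_w'(t)+O(h^2)$ whenever $\theta_i\neq0$, and $\sum_i\theta_iD_iU_i=O_p[(nh)^{-1/2}]$. The normal equations of (3.1) now yield

$$\check g_w(t)-g_w(t)=\Sigma^{-1}\sum_i\theta_i\,\hat p(X_i)U_i+o_p[(nh)^{-1/2}]+O_p(h^2+\varepsilon).$$

This proves (a). The conditional covariance of $(nh)^{1/2}\sum_i\theta_i\hat p(X_i)U_i$ converges in probability to $B_K\Xi$. The sum of the conditional third absolute moments of its terms is $O_p[(nh)^{-1/2}]$. Lyapunov's theorem gives (b). The same calculation with $\eta=0$ covers the infeasible estimator. □
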